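\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\allowdisplaybreaks

\begin{document}
\title{Optimal Costs of Well-Conditioned Richardson Extrapolation\\ and Multi-Product Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Richardson extrapolation cancels discretization errors by combining runs with different integer step counts. In quantum simulation, such combinations are called multi-product formulas. They are useful only when the $\ell^1$ norm of their weights, the condition number, is small. Low, Kliuchnikov and Wiebe constructed formulas of order $2m$ with condition number $O(\log m)$, largest step count $O(m^2)$ and total step count $O(m^2\log m)$. We determine the optimal trade-off between these quantities, with leading constants. For a condition number $\kappa$ that is bounded away from $1$ and subexponential in $m$, the least possible largest step count is asymptotic to $2m^2/(\pi\arccosh\kappa)$. The least possible total is asymptotic to $(2/\pi^2)m^2\log(m/\log\kappa)$. One formula attains both minima. Thus the logarithm in the condition number can be removed, whereas the logarithm in the total cost cannot. For methods without time symmetry, we show that cancelling $m-1$ error terms requires a largest step count asymptotic to $8m^3/(9\arccosh^2\kappa)$.
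\end{abstract}
\tableofcontents

\section{Introduction}
Many numerical methods approximate a target $A$ by a quantity $A(k)$ computed in $k$ equal steps, with an asymptotic error expansion
\begin{align}\label{eq:expansion}
A(k)\sim A+E_1k^{-r}+E_2k^{-2r}+\cdots .
\end{align}
Time-symmetric methods have $r=2$. Examples are the trapezoidal rule and the second-order Trotter formula for a quantum evolution $e^{-\im tH}$. Methods without this symmetry, such as Euler's scheme, have $r=1$. Richardson extrapolation replaces $A(k)$ by a linear combination $\sum_k a_kA(k)$ in which the leading error terms cancel. We call a finitely supported real sequence $a=(a_k)_{k\geq1}$ an \emph{$m$-rule} if
\begin{align}\label{eq:rule}
\sum_k a_k=1,\qquad \sum_k a_kk^{-rj}=0,\quad j=1,\dots,m-1.
\end{align}
For $r=2$, applying an $m$-rule to the second-order Trotter formula gives a \emph{multi-product formula} of order $2m$ \cite{Chin10,CW12,LKW19}.

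Three quantities describe the cost of a rule:
\begin{enumerate}
\item \textbf{Condition number} $\norm{a}_1=\sum_k\abs{a_k}$. This is the factor by which errors in the values $A(k)$ can be amplified. When the rule is implemented as a linear combination of unitaries, the success amplitude is proportional to $1/\norm a_1$.
\item \textbf{Depth} $K(a)=\max\supp a$. This is the number of steps in the longest run.
\item \textbf{Work} $W(a)=\sum_{k\in\supp a}k$. This is the number of steps in all runs together.
\end{enumerate}
These costs compete. The step counts $1,2,\dots,m$ minimize depth and work, but their condition number is exponential in $m$. Geometrically growing step counts have bounded condition number and exponential depth. Low, Kliuchnikov and Wiebe \cite{LKW19} showed that both exponentials can be avoided. For $r=2$, they rounded rescaled Chebyshev nodes to integers and obtained
\begin{align}\label{eq:LKW}
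\norm a_1=O(\log m),\qquad K(a)=O(m^2),\qquad W(a)=O(m^2\log m).
\end{align}
This construction has become a standard ingredient of extrapolation-based quantum algorithms. To our knowledge, neither its optimality nor the best possible trade-off has been established.

\subsection{Main Results}
We answer the following question:

\emph{What are the smallest depth and the smallest work of an $m$-rule whose condition number is at most $\kappa$?}

\noindent Denote the two minima by $K_r^*(m,\kappa)$ and $W_r^*(m,\kappa)$. We call a sequence $\kappa=\kappa_m$ \emph{admissible} if
\begin{align*}
\liminf_{m\to\infty}\kappa>1\qquad\text{and}\qquad\log\kappa=o(m).
\end{align*}
This includes every constant greater than $1$ and every polynomially growing condition number.

\paragraph{The optimal depth is quadratic with symmetry and cubic without it.}
For admissible $\kappa$, Theorems~\ref{thm:depth_upper} and~\ref{thm:depth_lower} give
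\begin{align}\label{eq:main_depth}
K_2^*(m,\kappa)=(1+o(1))\,\frac{2m^2}{\pi\arccosh\kappa},\qquad
K_1^*(m,\kappa)=(1+o(1))\,\frac{8m^3}{9\arccosh^2\kappa}.
\end{align}
For instance, multi-product formulas with $\norm a_1\leq2$ have optimal depth $(0.483\ldots+o(1))m^2$. The lower bound also shows that, for bounded $\kappa$, a constant fraction of the weight must lie on runs of this order of length. Sampling the runs at random in proportion to $\abs{a_k}$ therefore does not reduce the order of the average depth.

\paragraph{The logarithm in the work is necessary.}
For admissible $\kappa$, Theorems~\ref{thm:work_upper} and~\ref{thm:work_lower} give
\begin{align}\label{eq:main_work}
W_2^*(m,\kappa)=(1+o(1))\,\frac{2}{\pi^2}\,m^2\log\frac{m}{\log\kappa}.
\end{align}
The leading term is $(2/\pi^2)m^2\log m$ whether $\kappa=1.01$ or $\kappa=m^{100}$. A single rule, supported on exactly $m$ step counts and obtained from a linear program, attains both \eqref{eq:main_depth} and \eqref{eq:main_work}. In particular, the cost $\norm a_1W(a)$ used in \cite{LKW19}, which is $O(m^2\log^2m)$ by \eqref{eq:LKW}, has minimum $(2/\pi^2+o(1))m^2\log m$; see Corollary~\ref{cor:product}.

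\subsection{Related Work}
\paragraph{Richardson extrapolation and multi-product formulas.}
The classical stability theory mainly concerns initial segments of one fixed sequence of step counts; see \cite{Sidi03}. Here, as in \cite{LKW19}, all step counts may depend on $m$. Chin \cite{Chin10} gave closed-form weights for multi-product formulas, and Childs and Wiebe \cite{CW12} introduced these formulas to quantum simulation. The closest work to ours is \cite{LKW19}. Besides proving \eqref{eq:LKW}, it searches for good formulas numerically by linear programming. We determine the asymptotic value of such a program. Later work studies commutator error bounds for well-conditioned formulas \cite{AAT24}, randomized implementations \cite{FSKE22}, and classical extrapolation of measured observables \cite{WW25}.

\paragraph{Polynomials bounded on a discrete set.}
By duality, our question concerns polynomials that are bounded at the points $k^{-r}$. The corresponding problem for equispaced points was studied by Coppersmith and Rivlin \cite{CR92} and by Rakhmanov \cite{Rak07}. Chen, Garza-Vargas and van Handel \cite{CGV24} showed that a polynomial of degree $q$ that is bounded at all points $1/k$ is bounded on an interval $[0,c/q]$. Together with Markov-type inequalities, this already points to the orders $m^2$ and $m^3$ for the depth, but it does not identify the constants. We obtain these from the Lommel polynomials \cite{Dic54,Gol65} and the Tricomi--Carlitz polynomials \cite{Car58}, whose orthogonality measures are supported exactly on the relevant points. The function $\cos\sqrt{z^2-s^2}$, which produces the $\arccosh$ in \eqref{eq:main_depth}, is the classical extremal function of exponential type for the real line with a gap; see \cite{Akh56,Boas54} for this circle of ideas.

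\subsection{Paper Organization}
Section~\ref{sec:depth} constructs rules of optimal depth, and Section~\ref{sec:work} bounds their work. Section~\ref{sec:lower} proves the matching lower bounds. Section~\ref{sec:discussion} treats combined costs and the scope of the results. Appendix~\ref{apdx:proofs} contains the remaining proofs, and Appendix~\ref{apdx:aux} states the classical results that we use.

\subsection{Notation}
Throughout, $r\in\{1,2\}$ and $m\geq2$, and asymptotic notation refers to $m\to\infty$. The letter $C$ denotes a positive absolute constant that may change between occurrences. We write $\log^+t=\max\{\log t,0\}$, and $\norm{f}_\infty$ for the supremum of $\abs f$ on $\bbR$. For $j\geq1$, set
\begin{align}\label{eq:b}
b_j=\frac{\pi}{\sqrt{(2j+1)(2j+3)}}\quad\text{if }r=2,\qquad\qquad b_j=\frac1{\sqrt{j+1}}\quad\text{if }r=1 .
\end{align}
The natural scale of the problem, and the rescaled nodes, are
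\begin{align}\label{eq:tau}
\tau=\sum_{j=1}^{2m-2}\frac1{2b_j}=
\begin{cases}
2m^2/\pi+O(m),& r=2,\\[2pt]
(2m)^{3/2}/3+O(\sqrt m),& r=1,
\end{cases}
\qquad\qquad u_k=\tau k^{-r/2}.
\end{align}
In both cases, $\sum_{j\leq 2m-2}b_j^{-2}\leq C\tau^2/m$. Conditions \eqref{eq:rule} are equivalent to
\begin{align}\label{eq:exact}
\sum_ka_kP(u_k)=P(0)\qquad\text{for every even polynomial $P$ with }\deg P\leq2m-2 .
\end{align}

\section{Extrapolation with Minimal Depth}\label{sec:depth}
This section establishes the upper bounds in \eqref{eq:main_depth}.

\begin{Theorem}\label{thm:depth_upper}
Let $r\in\{1,2\}$ and let $\kappa$ be admissible. For all large $m$, there is an $m$-rule $a$ with exactly $m$ nonzero weights such that
\begin{align*}
\norm a_1\leq\kappa,\qquad K(a)\leq(1+o(1))\left(\frac{\tau}{\arccosh\kappa}\right)^{2/r}.
\end{align*}
\end{Theorem}

For $K\geq m$, let $\kappa^*(m,K)$ be the least condition number of an $m$-rule of depth at most $K$. We start with the standard dual description of this linear program.

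\begin{Lemma}\label{lem:duality}
For $K\geq m$,
\begin{align}\label{eq:dual}
\kappa^*(m,K)=\max\left\{P(0):\ P\text{ real and even},\ \deg P\leq2m-2,\ \max_{k\leq K}\abs{P(u_k)}\leq1\right\}.
\end{align}
There is a minimizing rule $a^{(m,K)}$ with exactly $m$ nonzero weights. Every maximizer $P$ takes the values $1$ and $-1$ alternately at the $m$ nodes $u_k$ with $k\in\supp a^{(m,K)}$.
\end{Lemma}

The proof is in Appendix~\ref{apdx:duality}. In \eqref{eq:dual}, the polynomial is constrained on a discrete set that avoids the gap $(-s,s)$, where $s=u_K$. Near the gap, the nodes are so dense that they behave like a continuum. Far from it they are sparse, and $P$ can be exponentially large between them. The main task is to measure how strongly the sparse nodes restrict $P$ near the origin.

Orthogonal polynomials give this information. Define $p_{-1}=0$, $p_0=1$ and
\begin{align}\label{eq:recurrence}
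hp_n(h)=b_{n+1}p_{n+1}(h)+b_np_{n-1}(h),\qquad n\geq0,
\end{align}
and put $q_n(z)=p_n(z/\tau)$. By Lemma~\ref{lem:orthogonality}, the $q_n$ are orthonormal for a probability measure carried by the points $\pm u_k$, $k\geq1$. The next lemma shows that they grow like functions of exponential type one in the region $\abs z=o(m)$.

\begin{Lemma}\label{lem:growth}
There is an absolute constant $C_0$ such that, for all $z\in\bbC$,
\begin{align}
\max_{n\leq2m-2}\abs{q_n(z)}&\leq m^{C_0}\exp\left(\abs{\Im z}+C_0\abs z^2/m\right),\label{eq:upper_growth}\\
\max_{n\leq2m-2}\abs{q_n(z)}&\geq m^{-1}\exp\left(\abs{\Im z}-C_0\abs{\Im z}^2/m\right).\label{eq:lower_growth}
\end{align}
Moreover, $\abs{q_n(u)}\leq m^{C}$ for all $n\leq2m-2$ and all $u\in\{0\}\cup\{\pm u_k:k\geq1\}$.
\end{Lemma}

The proof is in Appendix~\ref{apdx:growth}. Suppose that $P$ is even, $\deg P\leq2m-2$, and $\abs{P(u_k)}\leq M$ for \emph{all} $k\geq1$. The coefficients of $P$ in the basis $(q_n)$ then have Euclidean norm at most $M$. Since $\sqrt{2m-1}\leq m$, inequality \eqref{eq:upper_growth} yields
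\begin{align}\label{eq:type}
\abs{P(z)}\leq Mm^{C_0+1}\exp\left(\abs{\Im z}+C_0\abs z^2/m\right),\qquad z\in\bbC .
\end{align}
An even real entire function of type one that is bounded by $1$ outside $(-s,s)$ is at most $\cosh s$ at the origin. The following proposition shows that neither the prefactor in \eqref{eq:type} nor the discreteness of the nodes changes this bound asymptotically.

\begin{Proposition}\label{prop:upper}
Let $K=K_m$ be such that $s=u_K$ satisfies $\liminf s>0$ and $s=o(m)$. Then $K\geq m$ for large $m$, and the following hold.
\begin{enumerate}
\item $\kappa^*(m,K)\leq\cosh\big((1+o(1))s\big)$.
\item For all large $m$ and all $0\leq t\leq\sqrt{\log m}$, at most $1+4t$ indices $k\in\supp a^{(m,K)}$ satisfy $u_k\leq t$.
\end{enumerate}
\end{Proposition}

The proof is in Appendix~\ref{apdx:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:depth_upper}]
For fixed $\delta>0$, take
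\begin{align}\label{eq:choiceK}
K=\left\lceil\left(\frac{(1+\delta)\tau}{\arccosh\kappa}\right)^{2/r}\right\rceil .
\end{align}
Then $u_K=(1+o(1))\arccosh(\kappa)/(1+\delta)$. Proposition~\ref{prop:upper} gives $\kappa^*(m,K)\leq\kappa$ for all large $m$. This remains true if $\delta=\delta_m$ tends to zero sufficiently slowly. The rule $a^{(m,K)}$ then has the stated properties.
\end{proof}

\section{Extrapolation with Minimal Work}\label{sec:work}
Now let $r=2$. The rule just constructed was chosen without regard to its work, but it also attains the upper bound in \eqref{eq:main_work}.

\begin{Theorem}\label{thm:work_upper}
Let $r=2$ and let $\kappa$ be admissible. The rule $a=a^{(m,K)}$ from the proof of Theorem~\ref{thm:depth_upper} satisfies
\begin{align*}
W(a)\leq(1+o(1))\,\frac2{\pi^2}\,m^2\log\frac m{\log\kappa}.
\end{align*}
\end{Theorem}

Since $k=\tau/u_k$, the work is $\tau$ times a sum of reciprocal nodes. Such sums can be estimated with Jensen's formula, because
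\begin{align}\label{eq:reciprocal}
\frac1u=\int_0^\infty\log^+(t/u)\,\frac{\dif t}{t^2},\qquad u>0 .
\end{align}

\begin{proof}
Let $s=u_K$. Then $s$ is bounded away from zero, $s=o(m)$, and $s=\Theta(\log\kappa)$. Write $x_1<\dots<x_m$ for the nodes $u_k$ with $k\in\supp a$, and let $P$ be a maximizer in \eqref{eq:dual}. By alternation, $P$ has a zero $z_j\in(x_j,x_{j+1})$ for each $j<m$. The points $\pm z_j$ are all the zeros of $P$, and
\begin{align}\label{eq:work_zeros}
\frac{W(a)}\tau=\sum_{j=1}^m\frac1{x_j}\leq\frac1s+\sum_{j=1}^{m-1}\frac1{z_j}=\frac1s+\int_0^\infty Z(t)\frac{\dif t}{t^2},
\qquad Z(t)=\sum_{j=1}^{m-1}\log^+(t/z_j).
\end{align}
As $z_1>s$, we have $\abs P\leq P(0)$ on $[-s,s]$. Also $P(0)=\norm a_1\geq1$. Hence \eqref{eq:type} holds with $M=P(0)$, and Jensen's formula gives
\begin{align}\label{eq:jensen_upper}
2Z(t)=\frac1{2\pi}\int_0^{2\pi}\log\frac{\abs{P(te^{\im\theta})}}{P(0)}\dif\theta\leq\frac{2t}\pi+C\log m+\frac{Ct^2}m .
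\end{align}
Put $t_0=\max\{s,\sqrt{\log m}\}$, and split the integral in \eqref{eq:work_zeros} into three ranges.

For $t\leq s$, we have $Z(t)=0$. For $s<t\leq t_0$, the second part of Proposition~\ref{prop:upper} and the inequalities $z_j>x_j$ give $Z(t)\leq\int_s^t(1+4v)\dif v/v=O(t)$. The range $t\leq t_0$ therefore contributes $O(\log(t_0/s))$.

By \eqref{eq:jensen_upper}, the range $t_0\leq t\leq m$ contributes at most $\pi^{-1}\log(m/s)+C(\log m)/t_0+C$.

For $t\geq m$, we have $Z(t)\leq Z(m)+m\log(t/m)\leq Cm+m\log(t/m)$. This range contributes $O(1)$. Altogether,
\begin{align*}
\frac{W(a)}\tau\leq\frac1\pi\log\frac ms+O\left(1+\frac{\log m}{t_0}+\log\frac{t_0}s\right).
\end{align*}
The error term is $O(\sqrt{\log m})$ when $s\leq\log m$, and $O(1)$ otherwise. In both cases it is $o(\log(m/s))$. The theorem follows from \eqref{eq:tau}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
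The bounds in this section apply to every $m$-rule, however many nonzero weights it has. Given a rule $a$, define a signed measure and its Cauchy transform by
\begin{align*}
\mu=\sum_k\frac{a_k}2\left(\delta_{u_k}+\delta_{-u_k}\right)-\delta_0,\qquad G(z)=\int\frac{\dif\mu(u)}{z-u}.
\end{align*}
Both lower bounds come from the decay of $G$ away from the real axis.

\begin{Lemma}\label{lem:cauchy}
For every $m$-rule and every $z=x+\im y$ with $y\neq0$,
\begin{align*}
\abs{G(z)}\leq\frac{\norm a_1m^C}{\abs y}\exp\left(-\abs y+C_0y^2/m\right).
\end{align*}
\end{Lemma}
\begin{proof}
By \eqref{eq:exact} and symmetry, $\mu$ annihilates all polynomials of degree at most $2m-2$. Apply this to the polynomial $u\mapsto(q_n(z)-q_n(u))/(z-u)$, where $n\leq2m-2$. We obtain
\begin{align*}
q_n(z)G(z)=\int\frac{q_n(u)}{z-u}\dif\mu(u).
\end{align*}
The total variation of $\mu$ is $\norm a_1+1\leq2\norm a_1$. By the last assertion of Lemma~\ref{lem:growth}, the right side has modulus at most $2\norm a_1m^C/\abs y$. It remains to choose $n$ according to \eqref{eq:lower_growth}.
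\end{proof}

\subsection{Lower Bound on the Depth}
\begin{Theorem}\label{thm:depth_lower}
Let $r\in\{1,2\}$, let $\kappa$ be admissible, and let $0<s=o(m)$. For every fixed $\varepsilon\in(0,1)$, all $m$-rules with $\norm a_1\leq\kappa$ satisfy
\begin{align}\label{eq:mass}
\sum_{k>(\tau/s)^{2/r}}\abs{a_k}\geq1-\frac{\kappa+o(1)}{\cosh((1-\varepsilon)s)},
\end{align}
where the $o(1)$ term does not depend on the rule. Consequently,
\begin{align*}
K^*_r(m,\kappa)\geq(1-o(1))\left(\frac\tau{\arccosh\kappa}\right)^{2/r}.
\end{align*}
\end{Theorem}
\begin{proof}
Let $\sigma=1-\varepsilon$, and consider the even entire function
\begin{align*}
f(z)=\cos\left(\sigma\sqrt{z^2-s^2}\right)e^{-z^2/m}.
\end{align*}
On the real line, $\abs f\leq f(0)=\cosh(\sigma s)$, and $\abs{f(u)}\leq1$ when $\abs u\geq s$. For $z=x+\im y$,
\begin{align*}
\left(\Im\sqrt{z^2-s^2}\right)^2=\frac{\abs{z^2-s^2}-(x^2-y^2-s^2)}2\leq y^2+s^2 .
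\end{align*}
Hence $\abs{f(z)}\leq\exp(s+\sigma\abs y+(y^2-x^2)/m)$.

By the residue theorem, $2\pi\im\int f\dif\mu$ equals the integral of $fG$ over the boundary of the strip $\abs{\Im z}\leq Y$, for any $Y>0$. Lemma~\ref{lem:cauchy} therefore gives
\begin{align*}
\abs*{\int f\dif\mu}\leq\frac{\kappa m^Ce^s}{Y}\exp\left(-\varepsilon Y+(C_0+1)\frac{Y^2}m\right).
\end{align*}
Take $Y=\varepsilon m/(2C_0+2)$. The last exponential becomes $\exp(-\varepsilon^2m/(4C_0+4))$. Since $s+\log\kappa=o(m)$, the whole expression is $o(1)$. Thus
\begin{align*}
\cosh(\sigma s)=f(0)\leq\sum_k\abs{a_k}\abs{f(u_k)}+o(1)\leq\cosh(\sigma s)\sum_{k:\,u_k<s}\abs{a_k}+\kappa+o(1),
\end{align*}
which is \eqref{eq:mass}.

For the last assertion, take $s=(1-\varepsilon)^{-2}\arccosh\kappa$. Because $\kappa$ is bounded away from $1$, the right side of \eqref{eq:mass} is positive for large $m$. So $K(a)>(\tau/s)^{2/r}$, and $\varepsilon$ is arbitrary.
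\end{proof}

If $\kappa$ is bounded, a sufficiently large constant $s$ makes the right side of \eqref{eq:mass} at least $1/2$. The average depth $\sum_kk\abs{a_k}/\norm a_1$ is then $\Omega(m^2)$ for $r=2$ and $\Omega(m^3)$ for $r=1$, as claimed in the introduction.

\subsection{Lower Bound on the Work}
\begin{Theorem}\label{thm:work_lower}
Let $r=2$. For all $m\geq2$ and $\kappa\geq1$, every $m$-rule with $\norm a_1\leq\kappa$ satisfies
\begin{align*}
W(a)\geq\frac2{\pi^2}\,m^2\log\frac m{\log(\kappa m)}-Cm^2 .
\end{align*}
\end{Theorem}
\begin{proof}
Put $t_1=\log(\kappa m)$. We may assume $t_1<m$, since otherwise the bound is trivial. The rational function
\begin{align*}
R(z)=-zG(z)=1-\sum_k\frac{a_kz^2}{z^2-u_k^2}
\end{align*}
satisfies $R(0)=1$. Its poles are simple and lie at $\pm u_k$ for $k\in\supp a$. Let $Z(t)=\sum_{k\in\supp a}\log^+(t/u_k)$. The zeros of $R$ make a nonnegative contribution to Jensen's formula, so
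\begin{align*}
-2Z(t)\leq\frac1{2\pi}\int_0^{2\pi}\log\abs{R(te^{\im\theta})}\dif\theta .
\end{align*}
By Lemma~\ref{lem:cauchy}, the integrand is at most
\begin{align*}
\log(\kappa m^C)-\log\abs{\sin\theta}-t\abs{\sin\theta}+C_0t^2/m .
\end{align*}
Averaging in $\theta$ gives $Z(t)\geq t/\pi-Ct_1-Ct^2/m$. Since $Z\geq0$, identity \eqref{eq:reciprocal} yields
\begin{align*}
\frac{W(a)}\tau=\int_0^\infty Z(t)\frac{\dif t}{t^2}\geq\int_{t_1}^mZ(t)\frac{\dif t}{t^2}\geq\frac1\pi\log\frac m{t_1}-C .
\end{align*}
Finally, substitute $\tau=2m^2/\pi+O(m)$.
\end{proof}

For admissible $\kappa$, we have $\log(m/\log(\kappa m))=(1+o(1))\log(m/\log\kappa)$. Indeed, both sides are $(1+o(1))\log m$ when $\kappa\leq m$. When $\kappa>m$, they tend to infinity and differ by at most $\log2$. This completes the proof of \eqref{eq:main_work}.

\section{Discussion}\label{sec:discussion}
\paragraph{Combined costs.}
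With amplitude amplification, a linear combination of unitaries is repeated a number of times proportional to $\norm a_1$. It is therefore natural to multiply the depth or the work by the condition number.

\begin{Corollary}\label{cor:product}
For $r=2$, with minima taken over all $m$-rules,
\begin{align*}
\min_a\norm a_1K(a)=(c_*+o(1))m^2,\qquad \min_a\norm a_1W(a)=\left(\frac2{\pi^2}+o(1)\right)m^2\log m,
\end{align*}
where $c_*=(2/\pi)\min_{s>0}s^{-1}\cosh s=0.960\ldots$.
\end{Corollary}
\begin{proof}
For the upper bounds, apply Theorem~\ref{thm:depth_upper} with the minimizing constant $\kappa=\cosh s$, and Theorem~\ref{thm:work_upper} with a constant $\kappa$ arbitrarily close to $1$. For the lower bounds, rules with $\norm a_1>m^3$ can be ignored. The second lower bound then follows from Theorem~\ref{thm:work_lower} and $\norm a_1\geq1$. For the first, choose $\kappa_0>1$ with $2/(\pi\arccosh\kappa_0)\geq c_*$, and apply Theorem~\ref{thm:depth_lower} with $\kappa=\max\{\norm a_1,\kappa_0\}$.
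\end{proof}

\paragraph{Scope of the lower bounds.}
Our lower bounds concern rules that cancel the terms of \eqref{eq:expansion} for arbitrary coefficients $E_j$. They do not restrict simulation algorithms of other kinds. They also do not apply to combinations that use special relations among the $E_j$ of a particular problem.

\paragraph{Remaining regimes.}
We have not determined the leading constants when $\kappa\to1$ or when $\log\kappa$ is proportional to $m$. We have also not determined the constant for the work when $r=1$. In that case the work equals $\tau^2\sum_{k\in\supp a}u_k^{-2}$ and is dominated by the nodes nearest to the origin, so minimizing it leads to a different extremal problem.

\begin{thebibliography}{FSKE22}
\bibitem[AAT24]{AAT24} J.~Aftab, D.~An and K.~Trivisa. Multi-product Hamiltonian simulation with explicit commutator scaling. arXiv:2403.08922, 2024.
\bibitem[Akh56]{Akh56} N.~I.~Akhiezer. \emph{Theory of Approximation}. Ungar, 1956.
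\bibitem[Boa54]{Boas54} R.~P.~Boas. \emph{Entire Functions}. Academic Press, 1954.
\bibitem[Car58]{Car58} L.~Carlitz. On some polynomials of Tricomi. \emph{Boll. Un. Mat. Ital.}, 13:58--64, 1958.
\bibitem[CGvH24]{CGV24} C.-F.~Chen, J.~Garza-Vargas and R.~van Handel. A new approach to strong convergence II. The classical ensembles. arXiv:2412.00593, 2024.
\bibitem[Chi78]{Chi78} T.~S.~Chihara. \emph{An Introduction to Orthogonal Polynomials}. Gordon and Breach, 1978.
\bibitem[Chi10]{Chin10} S.~A.~Chin. Multi-product splitting and Runge--Kutta--Nystr\"om integrators. \emph{Celestial Mech. Dynam. Astronom.}, 106:391--406, 2010.
\bibitem[CR92]{CR92} D.~Coppersmith and T.~J.~Rivlin. The growth of polynomials bounded at equally spaced points. \emph{SIAM J. Math. Anal.}, 23:970--983, 1992.
\bibitem[CW12]{CW12} A.~M.~Childs and N.~Wiebe. Hamiltonian simulation using linear combinations of unitary operations. \emph{Quantum Inf. Comput.}, 12:901--924, 2012.
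\bibitem[Dic54]{Dic54} D.~Dickinson. On Lommel and Bessel polynomials. \emph{Proc. Amer. Math. Soc.}, 5:946--956, 1954.
\bibitem[FSK$^+$22]{FSKE22} P.~K.~Faehrmann, M.~Steudtner, R.~Kueng, M.~Kieferov\'a and J.~Eisert. Randomizing multi-product formulas for Hamiltonian simulation. \emph{Quantum}, 6:806, 2022.
\bibitem[Gol65]{Gol65} J.~L.~Goldberg. Polynomials orthogonal over a denumerable set. \emph{Pacific J. Math.}, 15:1171--1186, 1965.
\bibitem[LKW19]{LKW19} G.~H.~Low, V.~Kliuchnikov and N.~Wiebe. Well-conditioned multiproduct Hamiltonian simulation. arXiv:1907.11679, 2019.
\bibitem[Rak07]{Rak07} E.~A.~Rakhmanov. Bounds for polynomials with a unit discrete norm. \emph{Ann. of Math.}, 165:55--88, 2007.
\bibitem[Sid03]{Sidi03} A.~Sidi. \emph{Practical Extrapolation Methods}. Cambridge University Press, 2003.
\bibitem[WW25]{WW25} J.~D.~Watson and J.~Watkins. Exponentially reduced circuit depths using Trotter error mitigation. \emph{PRX Quantum}, 6, 2025.
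\end{thebibliography}

\appendix
\section{Remaining Proofs}\label{apdx:proofs}

\subsection{Proof of Lemma~\ref{lem:duality}}\label{apdx:duality}
\begin{proof}
The $m$ constraints \eqref{eq:rule} form a Vandermonde system of full row rank when $K\geq m$, so they are feasible. Formula \eqref{eq:dual} is linear programming duality applied to \eqref{eq:exact}.

A basic optimal solution has at most $m$ nonzero weights. No rule has fewer, since otherwise the polynomial $\prod_{k\in\supp a}(1-u^2/u_k^2)$ would violate \eqref{eq:exact}. For a rule with exactly $m$ nonzero weights, Lagrange interpolation in the variable $u^2$ gives
\begin{align*}
a_k=\prod_{l\in\supp a,\ l\neq k}\frac{u_l^2}{u_l^2-u_k^2},\qquad k\in\supp a .
\end{align*}
These weights alternate in sign. If $a$ and $P$ are both optimal, then $\sum_ka_kP(u_k)=P(0)=\sum_k\abs{a_k}$. Hence $P(u_k)$ equals the sign of $a_k$ for each $k\in\supp a$.
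\end{proof}

\subsection{Proof of Lemma~\ref{lem:growth}}\label{apdx:growth}
\begin{proof}
Put $h=z/\tau$.

\emph{Upper bound.} Let $t_j=h/b_j$. Let $\rho_0=1$ and $\rho_n=b_n/b_{n+1}$ for $n\geq1$. By \eqref{eq:b}, we have $1\leq\rho_n\leq1+C/(n+1)$. The vectors $v_n=(p_n(h),p_{n-1}(h))^\top$ satisfy $v_0=(1,0)^\top$ and $v_{n+1}=T_nv_n$, where
\begin{align*}
T_n=\begin{pmatrix}t_{n+1}&-\rho_n\\1&0\end{pmatrix},\qquad
T_{n+1}T_n=\begin{pmatrix}t_{n+1}t_{n+2}-\rho_{n+1}&-\rho_nt_{n+2}\\ t_{n+1}&-\rho_n\end{pmatrix}.
\end{align*}
Write $t=t_{n+1}$, so that $t_{n+2}=\rho_{n+1}t$. The product $T_{n+1}T_n$ differs from
$\left(\begin{smallmatrix}-1&-t\\ t&-1\end{smallmatrix}\right)$
by a matrix of norm at most $C(\abs t^2+1/(n+1))$. The matrix $\left(\begin{smallmatrix}-1&-t\\ t&-1\end{smallmatrix}\right)$ is normal, with eigenvalues $-1\pm\im t$, so its norm is at most $1+\abs{\Im t}+\abs t^2/2$. Since $b_j$ is decreasing, we obtain
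\begin{align*}
\norm{T_{n+1}T_n}\leq\exp\left(\abs{\Im h}\left(\frac1{2b_{n+1}}+\frac1{2b_{n+2}}\right)+\frac{C\abs h^2}{b_{n+1}^2}+\frac C{n+1}\right).
\end{align*}
Multiply these bounds over $n=0,2,\dots,2l-2$, where $l\leq m-1$. The definition of $\tau$ and the estimate $\sum_{j\leq2m-2}b_j^{-2}\leq C\tau^2/m$ give
\begin{align*}
\norm{v_{2l}}\leq m^C\exp\left(\abs{\Im z}+C\abs z^2/m\right).
\end{align*}
Every $p_n(h)$ with $n\leq2m-2$ is a coordinate of one of the vectors $v_{2l}$. This proves \eqref{eq:upper_growth}.

\emph{Lower bound.} By conjugation, we may assume $\eta=\Im h\geq0$. Put $S_n=\sum_{j=0}^n\abs{p_j(h)}^2$. Multiply \eqref{eq:recurrence} by $\overline{p_n(h)}$, take imaginary parts, and sum. This gives the Christoffel--Darboux identity
\begin{align*}
\eta S_n=b_{n+1}\Im\left(p_{n+1}(h)\overline{p_n(h)}\right).
\end{align*}
For $n\geq1$, the right side is at most $b_{n+1}(S_{n+1}-S_{n-1})/2$. As $S_n\geq S_{n-1}$, it follows that $S_{n+1}\geq(1+2\eta/b_{n+1})S_{n-1}$. Starting from $S_0=1$ and using $\log(1+x)\geq x-x^2/2$ for $x\geq0$, we find
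\begin{align*}
\log S_{2m-2}\geq\sum_{l=1}^{m-1}\left(\frac{2\eta}{b_{2l}}-\frac{2\eta^2}{b_{2l}^2}\right)\geq2\tau\eta-\frac{C\tau^2\eta^2}m .
\end{align*}
The second step uses $2/b_{2l}\geq1/b_{2l-1}+1/b_{2l}$. The sum $S_{2m-2}$ has $2m-1\leq m^2$ terms, so \eqref{eq:lower_growth} follows.

\emph{Values at the nodes.} For $\abs u\leq1$, use \eqref{eq:upper_growth}. If $u_k>1$, then $k<\tau^{2/r}\leq Cm^3$. Orthonormality and Lemma~\ref{lem:orthogonality} give $\abs{q_n(\pm u_k)}\leq w_k^{-1/2}\leq Ck\leq m^C$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}\label{apdx:upper}
\begin{proof}
Since $s=o(m)$, formula \eqref{eq:tau} shows that $K/m=(\tau/s)^{2/r}/m\to\infty$. Let $P$ be a maximizer in \eqref{eq:dual}, and put $M=\max_{\abs u\leq s}\abs{P(u)}$, the maximum being over real $u$. Then $M\geq P(0)=\kappa^*(m,K)\geq1$. Hence $\abs{P(u_k)}\leq M$ for every $k\geq1$, and \eqref{eq:type} applies.

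Fix a small $\varepsilon\in(0,1/2)$, and set
\begin{align*}
\sigma=1+\varepsilon,\qquad L=A_\varepsilon(s+\log m),\qquad\theta=e^{-10(s+\log m)} .
\end{align*}
Here $A_\varepsilon\geq1/\varepsilon$ is a large constant depending only on $\varepsilon$. Note that $s<L=o(m)$. In what follows, $m$ is sufficiently large.

\paragraph{Step 1: approximation by a band-limited function.}
Let $F(z)=P(z)e^{-z^2/L}$ and $B=Mm^{C_0+1}$. Because $C_0/m\leq1/(2L)$, inequality \eqref{eq:type} implies
\begin{align}\label{eq:F}
\abs{F(x+\im y)}\leq B\exp\left(\abs y+\frac{2y^2}L-\frac{x^2}{2L}\right).
\end{align}
Let $\widehat F(\xi)=\int_\bbR F(x)e^{-\im\xi x}\dif x$. For $\abs\xi\geq1$, move the line of integration to $\Im z=-\operatorname{sgn}(\xi)L(\abs\xi-1)/4$. This gives
\begin{align*}
\abs{\widehat F(\xi)}\leq B\sqrt{2\pi L}\,\exp\left(-L(\abs\xi-1)^2/8\right).
\end{align*}
Define $F_0(z)=(2\pi)^{-1}\int_{-\sigma}^\sigma\widehat F(\xi)e^{\im\xi z}\dif\xi$. This function is even, entire of exponential type at most $\sigma$, and real and bounded on $\bbR$. Fourier inversion gives $\norm{F-F_0}_\infty\leq CBe^{-L\varepsilon^2/8}$. Also, \eqref{eq:F} gives $\abs{F(x)}\leq Be^{-L/2}$ for $x\geq L$. Choose $A_\varepsilon$ so large that both bounds are at most $\theta M$. Then
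\begin{align}\label{eq:F0}
\norm{F-F_0}_\infty\leq\theta M,\qquad \abs{F_0}\leq D:=1+2\theta M\quad\text{on }\Lambda=\{u_k:k\leq K\}\cup[L,\infty).
\end{align}

\paragraph{Step 2: closing the gap.}
Since $F_0$ is even, $H(v)=F_0(\sqrt{v^2+s^2})$ is an even entire function of exponential type at most $\sigma$. It is real and bounded on $\bbR$. By \eqref{eq:F0}, we have $\abs H\leq D$ on the set
\begin{align*}
V=\left\{\sqrt{u^2-s^2}:u\in\Lambda\right\},
\end{align*}
which contains $0$. We claim that
\begin{align}\label{eq:H}
\norm H_\infty\leq
\begin{cases}
(1+o(1))D,& s\leq\sqrt m,\\
e^{C\varepsilon s}D,& s>\sqrt m .
\end{cases}
\end{align}

Every component of $[s,\infty)\setminus\Lambda$ is an interval $(u,u')$ with $u=u_{k+1}<L$ and $u'=\min\{u_k,L\}$ for some $k\geq1$. Its length is at most
\begin{align*}
u_k-u_{k+1}\leq\frac{u_{k+1}}k\leq2L\left(\frac L\tau\right)^{2/r}\leq C\left(\frac Lm\right)^2=:\gamma .
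\end{align*}
The corresponding component $(v,v')$ of $[0,\infty)\setminus V$ satisfies $v'^2-v^2\leq2L\gamma$. Therefore
\begin{align}\label{eq:gaps}
v'-v\leq\min\left\{\sqrt{2L\gamma},\ 2L\gamma/v'\right\}.
\end{align}

Suppose first that $s\leq\sqrt m$. Then $L\gamma=o(1)$, so every point of $[0,\infty)$ is within $o(1)$ of $V$. Bernstein's inequality (Lemma~\ref{lem:bernstein}) gives $\norm H_\infty\leq D+o(1)\norm H_\infty$. This proves the first case of \eqref{eq:H}.

Suppose next that $s>\sqrt m$, so that $L\leq2A_\varepsilon s$. By \eqref{eq:gaps}, every $v\geq\varepsilon s$ is within $4A_\varepsilon\gamma/\varepsilon=o(1)$ of $V$. Hence
\begin{align}\label{eq:outside}
\abs{H(v)}\leq D+o(1)\norm H_\infty,\qquad v\geq\varepsilon s .
\end{align}
Let $n=\lceil30\varepsilon s\rceil$. By the same density property, we can choose $n$ points of $V\cap[\varepsilon s,3\varepsilon s]$ with mutual distances at least $\varepsilon s/(2n)$. Interpolate $H$ at these points by a polynomial of degree less than $n$. For $0\leq v\leq\varepsilon s$, the sum of the absolute values of the Lagrange basis polynomials is at most
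\begin{align*}
\sum_{i=1}^n\frac{(6n)^{n-1}}{(i-1)!\,(n-i)!}=\frac{(12n)^{n-1}}{(n-1)!}\leq C^n .
\end{align*}
By Bernstein's inequality, the interpolation error at such $v$ is at most
\begin{align*}
\frac{(3\varepsilon s)^n}{n!}\norm{H^{(n)}}_\infty\leq\left(\frac{3e\sigma\varepsilon s}n\right)^n\norm H_\infty\leq\frac12\norm H_\infty .
\end{align*}
Thus $\abs H\leq C^nD+\norm H_\infty/2$ on $[0,\varepsilon s]$. Together with \eqref{eq:outside}, this proves the second case of \eqref{eq:H}.

\paragraph{Step 3: the value in the gap.}
For real $\abs u\leq s$, Lemma~\ref{lem:bernstein} gives
\begin{align*}
\abs{F_0(u)}=\abs*{H\left(\im\sqrt{s^2-u^2}\right)}\leq\norm H_\infty\cosh(\sigma s).
\end{align*}
Since $s^2/L\leq\varepsilon s$, it follows from \eqref{eq:F0} and \eqref{eq:H} that
\begin{align*}
M\leq e^{\varepsilon s}\left(\theta M+(1+o(1))e^{C\varepsilon s}(1+2\theta M)\cosh(\sigma s)\right).
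\end{align*}
The constant $C$ here is absolute, so we may assume $(C+1)\varepsilon\leq1$. The coefficient of $M$ on the right is then $O(\theta e^{3s})=o(1)$. Absorbing this term gives
\begin{align}\label{eq:M}
\kappa^*(m,K)\leq M\leq(1+o(1))\,e^{(C+1)\varepsilon s}\cosh((1+\varepsilon)s).
\end{align}
The derivative of $\log\cosh$ is at least $\tanh s$ on $[s,\infty)$, and $s$ is bounded away from zero. So the right side of \eqref{eq:M} is at most $\cosh((1+C'\varepsilon)s)$ for large $m$, where $C'$ depends only on $\liminf s$. As $\varepsilon$ is arbitrarily small, the first assertion follows.

\paragraph{Step 4: separation of the support.}
The second assertion is trivial unless $s\leq\sqrt{\log m}$. In that case, fix one permissible $\varepsilon$. By \eqref{eq:M}, we have $\theta M=o(1)$. Hence \eqref{eq:H} gives $\norm H_\infty\leq2$, and Bernstein's inequality gives $\norm{H'}_\infty\leq4$.

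Consider the nodes $u_k\leq\sqrt{\log m}$ with $k\in\supp a^{(m,K)}$. By Lemma~\ref{lem:duality}, $F$ alternates in sign on them, and $\abs{F(u_k)}=e^{-u_k^2/L}\geq e^{-1/2}$. By \eqref{eq:F0}, the function $F_0$ also alternates on them, with modulus at least $1/2$. The corresponding points $\sqrt{u_k^2-s^2}$ are therefore at least $1/4$ apart. Those with $u_k\leq t$ lie in $[0,t]$, so there are at most $1+4t$ of them.
\end{proof}

\section{Auxiliary Results}\label{apdx:aux}
For $r=2$, the following lemma is the orthogonality relation of the modified Lommel polynomials with parameter $\nu=3/2$, rescaled by $\pi$ \cite{Dic54,Gol65}. It uses the fact that the positive zeros of the Bessel function $J_{1/2}$ are the numbers $\pi k$. For $r=1$, it is the orthogonality relation of the Tricomi--Carlitz polynomials with parameter $\alpha=1$ \cite{Car58}. Both appear in \cite[Chapter~VI]{Chi78}.

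\begin{Lemma}\label{lem:orthogonality}
The polynomials $p_n$ defined by \eqref{eq:b} and \eqref{eq:recurrence} are orthonormal for the probability measure
\begin{align*}
\sum_{k\geq1}w_k\left(\delta_{k^{-r/2}}+\delta_{-k^{-r/2}}\right),\qquad
w_k=\begin{cases}\dfrac3{\pi^2k^2},& r=2,\\[10pt] \dfrac{k^{k-1}e^{-k}}{2\,k!},& r=1.\end{cases}
\end{align*}
In particular, by Stirling's formula, $w_k^{-1/2}\leq Ck$ in both cases.
\end{Lemma}

\begin{Lemma}[Bernstein; Duffin--Schaeffer; see {\cite[Chapters~6 and~11]{Boas54}}]\label{lem:bernstein}
Let $H$ be an entire function of exponential type at most $\sigma$ that is real and bounded on $\bbR$. Then, for all integers $n\geq1$ and all real $x,y$,
\begin{align*}
\norm{H^{(n)}}_\infty\leq\sigma^n\norm H_\infty,\qquad\abs{H(x+\im y)}\leq\norm H_\infty\cosh(\sigma y).
\end{align*}
\end{Lemma}

\end{document}
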